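\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pica}{\Pi^1_1\textsf{-CA}_0}
\newcommand{\n}{\mathbb{N}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\title[Extendible linear orders and Fra\"iss\'e's conjecture]{Extendible linear orders and Fra\"iss\'e's conjecture over $\rca$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jullien's theorem, Fra\"iss\'e's conjecture, extendible linear order, linear extension, indecomposable linear order, arithmetical transfinite recursion, $\Sigma^1_1$-induction, reverse mathematics}

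\begin{abstract}
A linear order is \emph{extendible} if every countable partial order that omits it has a linear extension that still omits it. Jullien determined which countable orders have this property. In the context of \emph{reverse mathematics}, Montalb\'an proved that this classification is equivalent to Fra\"iss\'e's conjecture. His base theory consists of $\rca$ together with $\Sigma^1_1$-induction.

We prove the equivalence in $\rca$ alone. Moreover, we show that Fra\"iss\'e's conjecture is already equivalent to a small part of the classification: the extendibility of $L\cdot\omega$ for all scattered linear orders $L$.

We also locate the strength of individual instances. The system $\atr$ proves Jullien's criterion for all finite sums of hereditarily indecomposable orders. Conversely, over $\aca$, arithmetical transfinite recursion follows as soon as any order other than $0$, $1$, $\omega$, $\omega^*$, $\omega+1$, and $1+\omega^*$ is extendible.
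\end{abstract}

\maketitle

\section{Introduction}

Every partial order can be extended to a linear one (cf.~\cite{Szpilrajn}), and it is natural to ask which properties can be kept in the process. For example, a well-founded partial order always has a well-founded linear extension. Put differently, if the reverse $\omega^*$ of the natural numbers does not embed into a partial order, then it does not embed into some linear extension either. Linear orders that share this property of $\omega^*$ are called \emph{extendible}.\footnote{All orders in this article are countable. Where uncountable partial orders are considered as well, our notion is called \emph{weakly} extendible (cf.~\cite{BonnetPouzet}).}

Further examples are the integers $\omega^*+\omega$, the ordinal $\omega^2$, and the rationals $\eta$. The order with two elements is not extendible, as an antichain shows. Less obviously, neither is $\omega+\omega^*$. By a theorem of Jullien (cf.~\cite{Jullien}), these two examples explain all failures: An order is extendible unless it has an essential segment that consists of two points or that has the shape of $\omega+\omega^*$ (see Definition~\ref{def:obstruction}).

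Reverse mathematics asks which axioms of second-order arithmetic are needed for such a theorem. The answer usually takes the form of an equivalence over the base system $\rca$, which only has $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction (see \cite{Simpson}). Downey, Hirschfeldt, Lempp, and Solomon analyzed three instances of Jullien's theorem in this way (cf.~\cite{DHLS}). Among other things, they showed that the extendibility of $\omega^*$ follows from arithmetical comprehension ($\aca$), while that of the integers is equivalent to arithmetical transfinite recursion ($\atr$).

The full classification is tied to \emph{Fra\"iss\'e's conjecture}, proved by Laver (cf.~\cite{Laver}): In any sequence $(L_i)_{i\in\n}$ of linear orders, there are $i<j$ such that $L_i$ embeds into $L_j$. This statement implies $\atr$ (cf.~\cite{Shore,FreundManca}) and is provable in $\pica$ (cf.~\cite{MontalbanPi}, and \cite{FKM} for a better bound). Recently, Chopra showed that it is not provable in $\atr$ (cf.~\cite{Chopra}). Hence, it is equivalent to none of the \emph{Big Five} systems. The connection with linear extensions is due to Montalb\'an:

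\begin{theorem*}[\cite{Montalban}]
The system $\rca$ together with $\Sigma^1_1$-induction proves that the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item Fra\"iss\'e's conjecture and
\item Jullien's theorem.
\end{enumerate}
\end{theorem*}

Montalb\'an's other characterizations of Fra\"iss\'e's conjecture in \cite{Montalban} hold over $\rca$. For this one, it has to our knowledge remained open whether the additional induction is needed. It already occurs in his proof that $\omega^2$ is extendible. Our main result removes it and, at the same time, shows that much less than the full classification suffices for the reversal. We write $L\cdot\omega$ for the sum $L+L+\cdots$.

\begin{theorem}\label{thm:main}
The system $\rca$ proves that the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item Fra\"iss\'e's conjecture,
\item Jullien's theorem,
\item every right indecomposable linear order is extendible, and
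\item the order $L\cdot\omega$ is extendible for every scattered linear order $L$.
\end{enumerate}
\end{theorem}

There was reason to doubt that the induction can be removed. For a second theorem of Jullien, on indecomposable orders, Neeman proved a reversal using $\Sigma^1_1$-induction and then showed that this use is unavoidable (cf.~\cite{Neeman}). Notice also that d) mentions neither essential segments nor decompositions of linear orders. Thus, the strength of Jullien's theorem is not caused by the way in which the criterion is formulated.

On the way to Theorem~\ref{thm:main}, we determine what happens to single orders. Call $0$, $1$, $\omega$, $\omega^*$, $\omega+1$, and $1+\omega^*$ the \emph{basic} orders, and call a partial order \emph{thin} if each of its chains embeds into $\omega+\omega^*$. Hereditarily indecomposable orders, or \emph{h-indecomposable} orders for short, are recalled in Definition~\ref{def:signed}.

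\begin{theorem}\label{thm:atr}
The system $\aca$ proves that the six basic orders are extendible and that the following are equivalent:
\begin{enumerate}[label=\alph*)]
\item arithmetical transfinite recursion,
\item Jullien's theorem for finite sums of h-indecomposable orders,
\item some extendible order is not isomorphic to a basic one, and
\item every thin partial order has a scattered linear extension.
\end{enumerate}
\end{theorem}

In particular, the extendibility of $\omega^2$ is equivalent to $\atr$ over $\aca$. Combining both theorems with Chopra's result, we also see that $\atr$ proves the extendibility of all h-indecomposable orders but not that of all right indecomposable ones.

The reversal climbs from Theorem~\ref{thm:main}~d) to Fra\"iss\'e's conjecture in three steps: We obtain $\aca$ in Section~\ref{sec:aca}, then $\atr$ in Section~\ref{sec:thin}, and finally Fra\"iss\'e's conjecture in Section~\ref{sec:fra}. For the other direction, Section~\ref{sec:ext} constructs linear extensions in $\atr$. In Section~\ref{sec:sums}, we deduce Jullien's criterion and prove both theorems.

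\section{Preliminaries}

An \emph{embedding} of a linear order $L$ into a partial order $P$ is a strictly increasing map. We write $L\preceq P$ if there is one and say that $P$ \emph{omits} $L$ otherwise. Two linear orders are \emph{equimorphic} if they embed into each other. An order is \emph{scattered} if it omits $\eta$. Sums are always ordered sums: In $\sum_{i\in I}P_i$, every point of $P_i$ lies below every point of $P_j$ whenever $i<_Ij$.

\begin{definition}
A linear order $L$ is \emph{extendible} if every partial order that omits $L$ has a linear extension that omits $L$.

It is \emph{right indecomposable} if it is nonempty and satisfies $L\preceq L_{>x}$ for all $x\in L$. \emph{Left indecomposable} orders are defined dually. We call $L$ \emph{indecomposable} if it is right or left indecomposable or consists of a single point.
\end{definition}

Extendibility is clearly invariant under equimorphism. By a) of the next lemma, a scattered order cannot be both right and left indecomposable. A \emph{tail} of a scattered indecomposable order is a nonempty final segment in the right indecomposable case and a nonempty initial segment otherwise. The order embeds into each of its tails. We use the duals of all statements without further comment.

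\begin{lemma}\label{lem:basic}
The system $\rca$ proves the following:
\begin{enumerate}[label=\alph*)]
\item If $F$ is scattered and right indecomposable, then $F+1\npreceq F$. In particular, we have $F\npreceq F_{\leq x}$ for all $x\in F$.
\item Any embedding of a scattered indecomposable order into a finite sum maps some tail into a single summand.
\item Any weakly monotone map from $\eta$ to $\omega$ is constant on a nonempty open interval. Hence, sums of scattered orders along $\omega$ or $\omega^*$ are scattered.
\end{enumerate}
\end{lemma}
\begin{proof}
If a) fails, there are $x\in F$ and embeddings $e_0:F\to F_{<x}$ and $e_1:F\to F_{>x}$. The points $e_{i_1}\circ\dots\circ e_{i_m}(x)$ are ordered like the full binary tree with each node placed between its two subtrees. This order is dense, so $\eta\preceq F$. For b), in the right indecomposable case, $\Sigma^0_1$-induction provides a last summand that is met by the embedding. For c), only finitely many values occur between two fixed rationals, so two distinct rationals have the same value.
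\end{proof}

We use Montalb\'an's formulation of Jullien's criterion by essential segments.

\begin{definition}[{ess.~\cite{Montalban}}]\label{def:obstruction}
A segment $B$ of a linear order $L=A+B+C$ is \emph{essential} if $L\preceq A+B'+C$ implies $B\preceq B'$, for every linear order $B'$. An \emph{obstruction} is an essential segment that has exactly two elements or is of the form $R+S$, where $R$ and $S$ are scattered, $R$ is right indecomposable, and $S$ is left indecomposable.

\emph{Jullien's theorem} is the statement that a linear order is extendible if and only if it has no obstruction.
\end{definition}

One may also restrict the theorem to scattered orders. Our proof shows that this does not change its strength. Part a) of the following lemma is the easy direction of Jullien's theorem (cf.~\cite{Jullien,Montalban}). We repeat the argument in order to check the base theory.

\begin{lemma}\label{lem:obstruction}
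The system $\rca$ proves the following:
\begin{enumerate}[label=\alph*)]
\item An extendible order has no obstruction.
\item A right indecomposable order has no obstruction.
\end{enumerate}
\end{lemma}
\begin{proof}
For a), we first show that an essential segment $B$ of an extendible order $L=A+B+C$ is extendible. Let $P$ omit $B$. If $e$ embeds $L$ into $A+P+C$, then $B':=e^{-1}(P)$ satisfies $L\preceq A+B'+C$, which gives the contradiction $B\preceq B'\preceq P$. Hence, some linear extension $A+Q+C$ of $A+P+C$ omits $L$, and then $Q$ omits $B$.

Since $2$ is not extendible, it remains to consider $R+S$ as in Definition~\ref{def:obstruction}. Start with mutually incomparable copies of $R$ and $S$. For each $r\in R$, add a copy $S^r$ of $S$ above $R_{\leq r}$, and for each $s\in S$, add a copy $R^s$ of $R$ below $S_{\geq s}$. Let $P$ be the resulting partial order, without any further relations. Every chain of $P$ lies in one of $R$, $S$, $R_{\leq r}+S^r$, or $R^s+S_{\geq s}$. By Lemma~\ref{lem:basic}~a), the first two omit $R+S$. So does the third: An embedding cannot map all of $R$ into $R_{\leq r}$, so it would yield $1+S\preceq S$. The fourth case is dual. Thus, $P$ omits $R+S$. In a linear extension of $P$, however, either $R$ lies entirely below $S$, or we have $s<r$ for some $s\in S$ and $r\in R$, in which case $R^s$ lies entirely below $S^r$.

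For b), let $F=A+B+C$ be right indecomposable with $B\neq\emptyset$. If $C\neq\emptyset$, then $F\preceq C$, so $B$ is not essential. If $C=\emptyset$, then $B$ has no maximum, so it is infinite. If it had the form $R+S$ from Definition~\ref{def:obstruction}, the final segment $S$ of $F$ would be scattered and both left and right indecomposable.
\end{proof}

Fix a computable function $k\mapsto(k)_0$ that takes each natural number as a value infinitely often. For a finite sequence $\sigma\in\n^{<\omega}$, we write $\sigma[k]:=\sigma*\seq{(k)_0}$.

\begin{definition}[{ess.~\cite[Section~2]{Montalban}}]\label{def:signed}
A \emph{signed tree} is a nonempty well-founded tree $T\subseteq\n^{<\omega}$ in which each node carries a sign $+$ or $-$. A \emph{homomorphism} of signed trees is a map that preserves signs and proper extensions. Given $T$, we define a linear order for each $\sigma\in\n^{<\omega}$ by
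\[
F_\sigma:=\begin{cases}
1&\text{if $\sigma\notin T$,}\\
\sum_{k\in\omega}F_{\sigma[k]}&\text{if $\sigma\in T$ has sign $+$,}\\
\sum_{k\in\omega^*}F_{\sigma[k]}&\text{if $\sigma\in T$ has sign $-$.}
\end{cases}
\]
The orders that arise in this way are called \emph{h-indecomposable}.
\end{definition}

No transfinite recursion is involved here. The points of $F_\sigma$ are the minimal sequences $\seq{k_1,\dots,k_m}$ with $\sigma[k_1]\cdots[k_m]\notin T$, compared at their first difference. The \emph{components} of $F_\sigma$ are $F_\sigma$ itself, its summands, their summands, and so on. Each is coded by a finite sequence $\seq{k_1,\dots,k_m}$ and is a copy of $F_\tau$ for its \emph{type} $\tau=\sigma[k_1]\cdots[k_m]$. A sequence of signed trees can be merged by adding a common root, so we can always work with a single tree.

As each summand is repeated infinitely often, $F_\sigma$ is right indecomposable for sign $+$ and left indecomposable for sign $-$. In $\aca$, it is also scattered: By Lemma~\ref{lem:basic}~c), a copy of $\eta$ would yield a nested sequence of infinite components, whose types form a path through $T$.

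Apart from standard facts from \cite{Simpson} and the extendibility of $\omega^*$ in $\aca$ (cf.~\cite{DHLS}), we rely on two results from the literature:

\begin{theorem}[\cite{Shore,FreundManca}]\label{thm:shore}
The system $\rca$ proves that Fra\"iss\'e's conjecture implies arithmetical transfinite recursion.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.2]{Montalban}}]\label{thm:montalban}
The system $\atr$ proves that the following are equivalent:\footnote{Montalb\'an proves this over $\rca$. We only apply it in $\atr$, where a straightforward transfinite recursion shows that the equimorphism type of $F_\sigma$ depends neither on the enumeration of the summands nor on our convention that missing successors contribute single points.}
\begin{enumerate}[label=\alph*)]
\item Fra\"iss\'e's conjecture,
\item for each sequence $(T_i)_{i\in\n}$ of signed trees, there is a homomorphism from $T_i$ to $T_j$ for some $i<j$, and
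\item each scattered linear order is equimorphic to a finite sum of h-indecomposable orders.
\end{enumerate}
\end{theorem}

The next lemma also goes back to \cite{Montalban}. It lets us treat embeddability between h-indecomposable orders with arithmetical induction only.

\begin{lemma}\label{lem:set}
The system $\atr$ proves the following for each signed tree $T$: There is a set $\sqsubseteq$ of pairs such that $\sigma\sqsubseteq\tau$ holds if and only if $F_\sigma\preceq F_\tau$. Moreover, if $\sigma\in T$ and $\sigma\sqsubseteq\tau$, then there is a homomorphism from the subtree above $\sigma$ to the subtree above $\tau$.
\end{lemma}
\begin{proof}
By transfinite recursion on $\tau$, let $\sigma\sqsubseteq\tau$ hold if and only if
\begin{enumerate}[label=\roman*)]
\item $\sigma\notin T$, or
\item $\tau\in T$ and $\sigma\sqsubseteq\tau[k]$ for some $k$, or
\item $\sigma,\tau\in T$ have the same sign and for each $j$ there is $k$ with $\sigma[j]\sqsubseteq\tau[k]$.
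\end{enumerate}
A second recursion produces embeddings $F_\sigma\to F_\tau$ for all $\sigma\sqsubseteq\tau$, because in iii) we can let $k$ increase strictly with $j$. To obtain a homomorphism, follow ii) until an extension $\tau'$ of $\tau$ is reached to which iii) applies. Then map $\sigma$ to $\tau'$ and continue with the successors.

Conversely, fix an embedding $e:F_\sigma\to F_\tau$. By transfinite induction on $\tau'$, we prove the following statement, which is arithmetical in our parameters: If $e$ maps almost all summands of a component $A$ of type $\sigma'\in T$ into a component $B$ of type $\tau'$, then $\sigma'\sqsubseteq\tau'$.

Since $B$ is infinite, we have $\tau'\in T$. For large $j$, let $h(j)$ be the index of the summand of $B$ that contains the image of a chosen point from the $j$-th summand of $A$. The function $h$ is weakly increasing if the signs agree and weakly decreasing otherwise. If it is eventually constant, the induction hypothesis and ii) apply. If not, the signs agree. For large $j$, the $j$-th summand of $A$ is mapped into the summands $h(j-1),\dots,h(j+1)$. So we get $\sigma'[j]\sqsubseteq\tau'[k]$ for some $k$, either by i) or by Lemma~\ref{lem:basic}~b) and the induction hypothesis. Every successor of $\sigma'$ has the form $\sigma'[j]$ for large $j$, which gives iii).
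\end{proof}

\section{Deriving arithmetical comprehension}\label{sec:aca}

The reversal begins with the following result:

\begin{proposition}\label{prop:aca}
The system $\rca$ proves that arithmetical comprehension holds if $L\cdot\omega$ is extendible for every scattered linear order $L$.
\end{proposition}

Let $f:\n\to\n$ be injective. A number $n$ is \emph{true} if $f(m)>f(n)$ holds for all $m>n$, and \emph{false} otherwise. We use the associated order of Marcone and Shore (cf.~\cite{MarconeShore}), which places the false numbers below the true ones. If the range of $f$ does not exist, then no infinite set lies in the upper part of this order. Uftring used a closely related property of a Kleene-Brouwer order to remove the chain antichain principle from a reversal (cf.~\cite[Section~4]{Uftring}). Here, it takes the place of an appeal to $\Sigma^0_2$-induction.

\begin{lemma}\label{lem:true}
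The system $\rca$ proves that for each injective $f:\n\to\n$, there is a linear order $W$ on $\n$ with the following properties:
\begin{enumerate}[label=\alph*)]
\item If $n$ is true, then $m<_Wn$ holds for all $m>n$.
\item If $n$ is false, then $n<_Wm$ holds for all sufficiently large $m$.
\item There are arbitrarily large true numbers. If the range of $f$ does not exist, then every set that consists of true numbers is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s_n$ consist of the first $f(n)+1$ values of the characteristic function of $\{f(0),\dots,f(n)\}$. These sequences are distinct, and $W$ compares them in the Kleene-Brouwer order. For $n<m$, consider $u:=\min\{f(k)\mid n<k\leq m\}$. If $u>f(n)$, then $s_m$ properly extends $s_n$, so $m<_Wn$. If $u<f(n)$, then the sequences first differ at $u$, where $s_n$ has value $0$, so $n<_Wm$. This proves a) and b).

For any $b$, the number $n\geq b$ with the least value $f(n)$ is true. Given an unbounded set of true numbers, we can decide whether $y$ is in the range of $f$: Search for a member $n$ with $f(n)\geq y$ and inspect $f(0),\dots,f(n)$.
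\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aca}]
By \cite[Lemma~III.1.3]{Simpson}, it suffices to refute that the range of some injective $f$ does not exist. Take $W$ from Lemma~\ref{lem:true}. Let $C_n$ be a chain and $A_n$ an antichain with $n+2$ elements, and put
\[
L:=\sum_{n\in W}C_n,\qquad P:=\sum_{n\in W}A_n.
\]
Each point of $L$ has finitely many predecessors or finitely many successors, so $L$ is scattered. Every linear extension of $P\cdot\omega$ is isomorphic to $L\cdot\omega$. As the latter is extendible, it must embed into $P\cdot\omega$, and hence into $W\cdot\omega$. The first copy of $L$ is bounded in $L\cdot\omega$. Thus, there is an embedding $e$ of $L$ into a finite sum of copies of $W$.

By $\Sigma^0_1$-induction, there is a last copy that meets $e(C_n)$ for some false $n$. The numbers $m$ for which $e(C_m)$ meets a later copy form a set of true numbers, which is bounded by Lemma~\ref{lem:true}~c). Together with Lemma~\ref{lem:true}~b), this yields a number $b$ such that all $C_m$ with $m\geq b$ are mapped into the same copy. We identify this copy with $W$ and write $g(m)$ for the image of the least point of $C_m$.

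Let $n\geq b$ be true. Then $g(n)$ has the infinitely many predecessors $g(m)$ with $m>n$, so it is true as well. Consequently, all elements that are $\geq_Wg(n)$ lie in $\{0,\dots,g(n)\}$. They include the $n+2$ elements of $e(C_n)$, which gives $g(n)>n$. By $\Pi^0_1$-induction, the iterates $n,g(n),g(g(n)),\dots$ form a strictly increasing sequence of true numbers. Its range is a set, contrary to Lemma~\ref{lem:true}~c).
\end{proof}

\section{Linear extensions of thin partial orders}\label{sec:thin}

In this section, we prove the reversals in Theorem~\ref{thm:atr}. The point of the restriction to thin partial orders is that they omit almost every linear order. Therefore, we do not have to know anything about the structure of the order that is assumed to be extendible.

\begin{proposition}\label{prop:thin}
The system $\aca$ proves that arithmetical transfinite recursion holds if every thin partial order has a scattered linear extension.
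\end{proposition}

In $\aca$, a linear order embeds into $\omega+\omega^*$ if and only if none of its points has both infinitely many predecessors and infinitely many successors. The following partial order forces its linear extensions to choose between any two successors of a node in a tree.

\begin{definition}
A \emph{letter} is a triple $(k,l,d)$ with distinct $k,l\in\n$ and $d\in\{-1,0,1\}$. We set $(k,l,d)<(k,l,d')$ for $d<d'$ and leave all other letters incomparable. A \emph{position} is a finite sequence of letters with $d\neq0$. Its \emph{label} results from replacing each $(k,l,-1)$ by $k$ and each $(k,l,1)$ by $l$.

For a tree $T\subseteq\n^{<\omega}$, the partial order $P(T)$ consists of the sequences
\[
p(a,k,l):=a*\seq{(k,l,0)},
\]
where $a$ is a position with label in $T$. We have $p<q$ if, at the first place where these sequences differ, the letter of $p$ is smaller than that of $q$.
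\end{definition}

\begin{lemma}\label{lem:isthin}
The system $\aca$ proves that $P(T)$ is thin if $T$ has at most one path.
\end{lemma}
\begin{proof}
Let $C$ be a chain, and let $S$ be the tree of positions that are extended by members of $C$. All members of $C$ that extend a given $a\in S$ continue with the same pair $(k,l)$. Hence, at most one of them has the form $p(a,k,l)$, and $a$ has at most two immediate successors in $S$, whose labels are distinct. In particular, distinct paths through $S$ give distinct paths through $T$.

Assume that $p\in C$ has infinitely many predecessors and infinitely many successors in $C$. By K\H{o}nig's lemma, there is a path through $S$ all of whose nodes are extended by predecessors of $p$, and there is such a path for the successors. All points that extend a given position of length $|p|$ compare to $p$ in the same way. So the two paths differ, which is impossible.
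\end{proof}

\begin{lemma}\label{lem:decode}
The system $\aca$ proves the following: For each tree $T$ and each scattered linear extension $Q$ of $P(T)$, there is a sequence of functions that includes every path through $T$. It is given by a fixed arithmetical formula in $T$ and $Q$.
\end{lemma}
\begin{proof}
Let $a$ be a position with label $\sigma\in T$. We say that $k$ \emph{splits} at $a$ if there is $l\neq k$ with $p(a,k,l)<_Qp(a,l,k)$. In this case, both
\[
a_0:=a*\seq{(k,l,-1)}\quad\text{and}\quad a_1:=a*\seq{(l,k,1)}
\]
have the label $\sigma*\seq{k}$. Moreover, in $Q$, all points that extend $a_0$ lie below $p(a,k,l)$, while all points that extend $a_1$ lie above it.

Since $Q$ is linear, at most one number $k$ does not split at $a$. Put $a^+:=a*\seq{(k,k+1,-1)}$ for this $k$. If there is no such number, or if the label of $a$ is not in $T$, use $k=0$. Let $g_a:\n\to\n$ be the union of the labels of $a,a^+,a^{++},\dots$ for each position $a$.

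Assume that a path $f$ through $T$ differs from all $g_a$. Call a position \emph{correct} if its label is an initial segment of $f$. For correct $a$, the sequence $a,a^+,\dots$ has a last correct member $b$. Then $f(|b|)$ splits at $b$, as $b^+$ would be correct otherwise. Hence, each correct position is extended by a point $p$ and by two correct positions $b_0$ and $b_1$ such that $p$ lies, in $Q$, between the points that extend $b_0$ and those that extend $b_1$. Iterating this arithmetical construction along the full binary tree embeds a dense order into $Q$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $(T_n)_{n\in\n}$ be a sequence of trees with at most one path each. By \cite[Theorem~V.5.2]{Simpson}, it suffices to form the set of all $n$ for which $T_n$ has a path. The disjoint union of the orders $P(T_n)$ is thin by Lemma~\ref{lem:isthin}. Take a scattered linear extension and apply Lemma~\ref{lem:decode} to its restrictions. This gives a family $(g_{n,a})$ such that $T_n$ has a path if and only if some $g_{n,a}$ is a path through $T_n$. The latter condition is arithmetical.
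\end{proof}

It remains to deal with the orders that do embed into $\omega+\omega^*$.

\begin{lemma}\label{lem:six}
The system $\aca$ proves that an order $L\preceq\omega+\omega^*$ is extendible if and only if it is isomorphic to a basic order.
\end{lemma}
\begin{proof}
The order $L$ is isomorphic to $n$, $\omega+n$, $n+\omega^*$, or $\omega+\omega^*$, for some $n\in\n$. The last one is an obstruction in itself. For $n\geq2$, the others are not extendible either, as we see by replacing $n$ with an antichain of that size.

The orders $0$ and $1$ are trivially extendible, and $\omega^*$ and $\omega$ are extendible by \cite{DHLS}. By symmetry, only $\omega+1$ is left. Let $P$ omit it, and let $v(x)$ be the numerically least $v\geq_Px$. The map $v:P\to\omega$ is weakly increasing, and its fibers omit $\omega$. So does their disjoint union, which therefore has a linear extension $Q$ that omits $\omega$. Order $P$ first by the value of $v$ and then by $Q$. In this linear extension, a bounded copy of $\omega$ would eventually stay in one fiber, which is impossible.
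\end{proof}

\section{Deriving Fra\"iss\'e's conjecture}\label{sec:fra}

With arithmetical transfinite recursion at hand, we can take the last step of the reversal:

\begin{proposition}\label{prop:fra}
The system $\atr$ proves that Fra\"iss\'e's conjecture holds if $L\cdot\omega$ is extendible for every scattered linear order $L$.
\end{proposition}

The idea of turning a failure of Fra\"iss\'e's conjecture into a failure of Jullien's theorem is Montalb\'an's (cf.~\cite{Montalban}). To reach an order of the form $L\cdot\omega$, we need more than a partial order that omits $L$ while all of its linear extensions contain $L$: It has to omit every nonempty final segment of $L$.

\begin{lemma}\label{lem:bad}
The system $\atr$ proves that if Fra\"iss\'e's conjecture fails, then there is a sequence $(F_i)_{i\in\n}$ of scattered right indecomposable orders with
\begin{equation}\label{eq:bad}
F_i\npreceq F_j\ \text{ for all $i<j$}\qquad\text{and}\qquad F_i+1\npreceq F_j\ \text{ for all $i,j$.}
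\end{equation}
\end{lemma}
\begin{proof}
Theorem~\ref{thm:montalban} and Lemma~\ref{lem:set} give a signed tree $T$ and nodes $\sigma_i\in T$ such that the orders $F_i:=F_{\sigma_i}$ satisfy the first condition. After passing to a subsequence and possibly exchanging the two signs throughout $T$, all $\sigma_i$ have sign $+$. The second condition then holds for $i\leq j$, by the first one and Lemma~\ref{lem:basic}~a).

By Lemma~\ref{lem:basic}~b), we have $F_i+1\preceq F_j$ if and only if $\sigma_i\sqsubseteq\sigma_j[k]$ holds for some $k$. So Ramsey's theorem for pairs lets us assume that this relation holds either for no $i>j$ or for all $i>j$. In the former case, we are done.

In the latter case, we find a path $(\tau_i)_{i\in\n}$ above $\tau_0:=\sigma_0$ with $\sigma_i\sqsubseteq\tau_i$ for all $i$. Indeed, given $\tau_i$, we have $F_{i+1}+1\preceq F_i\preceq F_{\tau_i}$. Such an embedding maps a tail of $F_{i+1}$ between two points, and hence into finitely many summands of $F_{\tau_i}$. By Lemma~\ref{lem:basic}~b), there is a least $k$ with $\sigma_{i+1}\sqsubseteq\tau_i[k]$, and we put $\tau_{i+1}:=\tau_i[k]$. All $\tau_i$ lie in $T$ because $F_i$ is infinite. This contradicts the well-foundedness of $T$.
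\end{proof}

\begin{definition}\label{def:P}
Let $(F_i)_{i\in\n}$ be a sequence of linear orders. An \emph{address} is a finite sequence $a=\seq{(j_1,x_1),\dots,(j_m,x_m)}$ with $j_1<\dots<j_m$ and $x_i\in F_{j_i}$. We put $k(a):=j_m+1$, and $k(a):=0$ if $a$ is empty. For each address $a$ and each $j\geq k(a)$, take a separate copy $C_{a,j}$ of
\[
F_{k(a)}+\dots+F_{j-1}+1+F_j.
\]
We call the single point its \emph{marker} and the last summand its \emph{top}. Its points are said to have address $a$.

The partial order $P$ is the union of these chains. In addition to the relations within each chain, a point $y\in C_{a,j}$ lies below all points whose address extends $a*\seq{(j,x)}$ for some $x\geq y$ in the top of $C_{a,j}$.
\end{definition}

Thus, $P$ is a forest that branches at every point of every top. A chain that leaves $C_{a,j}$ has to give up a final segment of $F_j$. The next two lemmas show that this loss cannot be recovered in $P$, whereas every linear extension recovers it.

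\begin{lemma}\label{lem:omits}
The system $\aca$ proves the following: If the orders $F_i$ are right indecomposable and satisfy \eqref{eq:bad}, then $P$ omits $\sum_{i\geq n}F_i$ for every $n\in\n$.
\end{lemma}
\begin{proof}
Give the \emph{color} $i$ to all points in copies of $F_i$ and to the markers of all chains $C_{a,i}$. There is an obvious strictly increasing map from $P$ to $\sum_{i\in\omega}(1+F_i)$ that sends the points of color $i$ to the $i$-th summand. Note that $1+F_i\preceq F_i$.

Assume that $e$ embeds $\sum_{i\geq n}F_i$ into $P$. For $i\geq n$, the colors on $e(F_i)$ are bounded by any color on $e(F_{i+1})$. Let $\pi(i)$ be the largest one. It is attained on a final segment of $F_i$, so we get $F_i\preceq F_{\pi(i)}$ and hence $\pi(i)\leq i$. Also, $\pi(i)=\pi(i+1)$ would give $F_i+1\preceq F_{\pi(i)}$. Therefore, $\pi$ is strictly increasing. The numbers $i-\pi(i)\geq0$ are then weakly decreasing and eventually constant. So the range of $\pi$ contains all numbers from some $j_0$ on.

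Take a point of the image with color at least $j_0$, and let $C_{a,j}$ be the chain that contains it. Then $j\geq j_0$, so $j=\pi(i)$ for some $i$. Take a further point $z$ of the image with color above $j$. Its address extends $a*\seq{(j,x)}$ for some $x\in F_j$. The chains $C_{b,l}$ that contain predecessors of $z$ use pairwise disjoint intervals $[k(b),l]$ of colors. Hence, the predecessors of $z$ with color $j$ are the marker of $C_{a,j}$ and the points $\leq x$ in its top. They include the image of a final segment of $F_i$. This gives $F_i\preceq1+(F_j)_{\leq x}$, and thus $F_i+1\preceq F_j$, contrary to \eqref{eq:bad}.
\end{proof}

\begin{lemma}\label{lem:contains}
The system $\aca$ proves that $\sum_{i\in\omega}F_i$ embeds into every linear extension $Q$ of $P$. The embedding is given by a fixed arithmetical formula in $Q$ and $(F_i)_{i\in\n}$.
\end{lemma}
\begin{proof}
Consider an address $a$. Suppose first that, for all $j\geq k(a)$, the entire top of $C_{a,j}$ lies below the marker of $C_{a,j+1}$ in $Q$. Then these tops form a copy of $\sum_{j\geq k(a)}F_j$.

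Otherwise, take the least pair $(j,x)$ such that the point $x$ in the top of $C_{a,j}$ lies above the marker of $C_{a,j+1}$ in $Q$. The part of $C_{a,j+1}$ below its marker is a copy of $F_{k(a)}+\dots+F_j$. It lies below $x$, and hence below all points whose address extends $a':=a*\seq{(j,x)}$. Note that $k(a')=j+1$.

Start with the empty address and pass from $a$ to $a'$ for as long as the second case applies. Whether or not the first case is ever reached, the copies collected on the way form a copy of $\sum_{i\in\omega}F_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fra}]
Assume that Fra\"iss\'e's conjecture fails. Take $(F_i)_{i\in\n}$ from Lemma~\ref{lem:bad} and $P$ from Definition~\ref{def:P}. The order $L:=\sum_{i\in\omega}F_i$ is scattered. An embedding of $L\cdot\omega$ into $P\cdot\omega$ would map the first copy of $L$ into finitely many copies of $P$, and so a nonempty final segment of $L$ into a single one. By Lemma~\ref{lem:omits}, we conclude that $P\cdot\omega$ omits $L\cdot\omega$.

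Any linear extension of $P\cdot\omega$ is a sum $\sum_{n\in\omega}Q_n$ of linear extensions of $P$. Lemma~\ref{lem:contains} yields embeddings of $L$ into all $Q_n$ at once. Hence, $L\cdot\omega$ is not extendible.
\end{proof}

\section{Constructing linear extensions without $\Sigma^1_1$-induction}\label{sec:ext}

We turn to the upper bounds. A \emph{separated sum} is an order
\[
G_0+1+G_1+1+\dots+1+G_m
\]
in which each $G_i$ is an infinite h-indecomposable order, except that $G_0$ and $G_m$ may also be empty.

\begin{proposition}\label{prop:separated}
The system $\atr$ proves that every separated sum is extendible.
\end{proposition}

As in the known proofs (cf.~\cite{BonnetPouzet,Montalban}), we cut a given partial order into pieces that omit simpler orders. If the pieces are defined by the actual existence of embeddings, one has to handle $\Sigma^1_1$-conditions at every level of this process. We avoid this by extracting a single rank function at the start. Each later step is arithmetical in this function and the previous steps.

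\begin{definition}
A \emph{grammar} consists of a set $C$ of symbols, a subset of \emph{terminal} symbols, and two functions $l$ and $r$ from the nonterminal symbols to $C$.

For a partial order $P$, let $\overline P:=1+P+1$ have the endpoints $\bot$ and $\top$. A \emph{realization} is a set $E\subseteq C\times\overline P\times\overline P$ such that each $(c,x,y)\in E$ satisfies $x<y$ and, if $c$ is nonterminal, there is $z$ with $(l(c),x,z)\in E$ and $(r(c),z,y)\in E$.
\end{definition}

Informally, a terminal symbol denotes the empty order, and a nonterminal symbol $c$ denotes $l(c)+1+r(c)$. A triple $(c,x,y)$ in a realization promises a copy of this order between $x$ and $y$.

\begin{lemma}\label{lem:rank}
The system $\atr$ proves the following: If no realization contains $(c_0,\bot,\top)$, then there are a well order $\alpha$ and a map $\rho:C\times\overline P\times\overline P\to\alpha\cup\{\infty\}$, where $\infty$ is a new largest element, with these properties:
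\begin{enumerate}[label=\roman*)]
\item We have $\rho(c_0,\bot,\top)<\infty$, as well as $\rho(c,x,y)<\infty$ whenever $x\not<y$.
\item If $x\leq x'$ and $y'\leq y$, then $\rho(c,x',y')\leq\rho(c,x,y)$.
\item If $x<y$ and $\rho(c,x,y)<\infty$, then $c$ is nonterminal and all $z\in\overline P$ satisfy
\[
\min\{\rho(l(c),x,z),\rho(r(c),z,y)\}<\rho(c,x,y).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use the method of pseudohierarchies (cf.~\cite[Section~V.4]{Simpson}). For a set $X$ of triples, let $\Gamma(X)$ contain $(c,x,y)$ if $x\not<y$, or if $c$ is nonterminal and each $z\in\overline P$ satisfies $(l(c),x,z)\in X$ or $(r(c),z,y)\in X$. A \emph{hierarchy} on a linear order $\alpha$ is a family with $N_\beta=\Gamma(\bigcup_{\gamma<\beta}N_\gamma)$ for all $\beta\in\alpha$. Every well order carries a hierarchy.

Assume that $(c_0,\bot,\top)$ occurs in none of these. It is a $\Sigma^1_1$-property of a linear order to carry a hierarchy in which this triple does not occur. By \cite[Theorem~V.1.9]{Simpson}, some order with a descending sequence $\beta_0>\beta_1>\dots$ has this property as well. Let $E$ be the complement of $\bigcap_nN_{\beta_n}$. If $(c,x,y)\notin N_{\beta_n}$, then $x<y$, and for nonterminal $c$ there is $z$ such that neither $(l(c),x,z)$ nor $(r(c),z,y)$ lies in $N_{\beta_{n+1}}$. So $E$ is a realization that contains $(c_0,\bot,\top)$, contrary to our assumption.

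Hence, the triple occurs in the hierarchy on some well order $\alpha$. Let $\rho(c,x,y)$ be the least $\beta$ with $(c,x,y)\in N_\beta$, or $\infty$ if there is none. Then i) and iii) are immediate. For ii), we show by arithmetical transfinite induction on $\beta$ that $(c,x,y)\in N_\beta$ implies $(c,x',y')\in N_\beta$. This is trivial if $x'\not<y'$. Otherwise, we have $x<y$, so the second clause of $\Gamma$ holds for $(c,x,y)$. The induction hypothesis transfers it to $(c,x',y')$.
\end{proof}

Fix a signed tree $T$. We consider grammars that include symbols $(\sigma,k)$ for $\sigma\in\n^{<\omega}$ and $k\in\n$. Such a symbol is terminal if $\sigma\notin T$. If $\sigma\in T$ has sign $+$, we put
\[
l(\sigma,k):=(\sigma[k],0)\quad\text{and}\quad r(\sigma,k):=(\sigma,k+1).
\]
For sign $-$, we exchange $l$ and $r$. Given $\rho$ as in Lemma~\ref{lem:rank}, we call a set $D\subseteq\overline P$ \emph{$\sigma$-small} if $\rho((\sigma,0),x,y)<\infty$ holds for all $x,y\in D$.

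\begin{lemma}\label{lem:small}
The system $\atr$ proves that for $\sigma\in T$, every $\sigma$-small set has a linear extension that omits $1+F_\sigma+1$. For a sequence of such sets, the extensions can be constructed simultaneously.
\end{lemma}
\begin{proof}
We first describe how to cut up a $\tau$-small set $D$, where $\tau\in T$ has sign $+$. For sign $-$, we use the mirror image. Given $x\in D$, let $v(x)$ be the numerically least $v\in D$ with $x\leq v$ in $\overline P$. Let $(\beta(x),k(x))$ be the lexicographically least pair $(\beta,k)\in\alpha\times\n$ with
\[
\rho((\tau,k),x,v(x))=\beta.
\]
It exists since $D$ is $\tau$-small. Let $n(x)$ be the code of $x$ if $\tau[k(x)]\notin T$, and $0$ otherwise. The \emph{key} of $x$ is $(v(x),\beta(x),k(x),n(x))$. We order keys first by the numerical value of $v$ and then by the \emph{reverse} of the lexicographic well order on the other three entries.

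Consider $x<y$ in $D$. Numerically, we have $v(x)\leq v(y)$. If both are equal to $v$, then ii) gives $(\beta(y),k(y))\leq(\beta(x),k(x))$. Assume that these pairs are equal too, say to $(\beta,k)$. We have $x<v$ and, by minimality, $\rho((\tau,k+1),y,v)\geq\beta$. So iii) with $z=y$ yields
\[
\rho((\tau[k],0),x,y)<\beta.
\]
Again by iii), this entails $\tau[k]\in T$, and hence $n(x)=n(y)=0$. We have shown that the key is weakly increasing on $D$ and that the fiber of a key $(v,\beta,k,n)$ is $\tau[k]$-small. We give this fiber the \emph{label} $\tau[k]$. If the label is not in $T$, the fiber has at most one point.

Start with the given set, labeled by $\sigma$, and repeat this step on all fibers whose label is in $T$. This is an arithmetical recursion along $\omega$, which can be run for a sequence of sets at once. Call the resulting sets \emph{pieces}. As $T$ is well-founded, any two distinct points lie in a last common piece, where they receive different keys. Ordering them by these keys defines a linear extension $Q$ in which all pieces are convex.

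Assume that $e$ embeds $1+F_\sigma+1$ into $Q$. Call a component $A$ of $F_\sigma$ \emph{caught} if its type $\tau$ is in $T$ and there are points $p<A<q$ such that $e(p)$ and $e(q)$ lie in a common piece with label $\tau$. This is an arithmetical condition, and $F_\sigma$ itself is caught. We show that every caught component has a caught summand. This yields a path through $T$ and thus a contradiction.

Let $A$ be caught, say with sign $+$. The keys of the points in $e(A)$, with respect to the given piece, are weakly increasing and bounded by the key of $e(q)$. So their first entry is constant on a tail of $A$. There, the remaining entries are weakly decreasing in a well order. Hence, some tail of $A$ is mapped into a single fiber, with a label $\tau[k]$. The fiber is infinite, so $\tau[k]\in T$. Choose $j$ with $\tau[j]=\tau[k]$ so large that the summands $j-1$, $j$, and $j+1$ of $A$ lie in this tail. Then the $j$-th summand is caught.
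\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separated}]
Let $P$ omit $L=G_0+1+\dots+1+G_m$. Choose $\sigma_i\in T$ with $G_i=F_{\sigma_i}$ if $G_i$ is nonempty, and any $\sigma_i\notin T$ otherwise. Put $c_m:=(\sigma_m,0)$, and add nonterminal symbols $c_i$ for $i<m$ with $l(c_i):=(\sigma_i,0)$ and $r(c_i):=c_{i+1}$.

We claim that no realization $E$ contains $(c_0,\bot,\top)$. Consider $((\sigma,0),x,y)\in E$ with $\sigma\in T$, say of sign $+$. By choosing least witnesses, we get points $x=z_0<z_1<\dots<y$ with $((\sigma[k],0),z_k,z_{k+1})\in E$ for all $k$. Send the $k$-th summand of $F_\sigma$ to $z_{k+1}$ if it is a single point. Otherwise, treat it in the same way between $z_k$ and $z_{k+1}$. The image of each point is found after finitely many steps, so we obtain, uniformly, an embedding of $F_\sigma$ strictly between $x$ and $y$. Now, unfolding $c_0,\dots,c_{m-1}$ gives images for the separating points of $L$, with copies of the orders $G_i$ in the resulting intervals. This contradicts $L\npreceq P$.

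Take $\rho$ from Lemma~\ref{lem:rank}. Let $D_i$ consist of those $x\in\overline P$ for which $i\leq m$ is the largest index with $\rho(c_i,x,\top)<\infty$. By i) and ii), this index exists and increases weakly with $x$. Each $D_i$ is $\sigma_i$-small: For $i=m$, this follows from ii). For $i<m$ and $x<y$ in $D_i$, we have $\rho(c_{i+1},y,\top)=\infty$, so iii) gives $\rho((\sigma_i,0),x,y)<\infty$.

If $G_i$ is empty, then $D_i$ is an antichain by iii). As it is an initial or final segment of $\overline P$, it has at most one point. Together with Lemma~\ref{lem:small}, we obtain linear extensions $Q_i$ of $D_i$ that omit $1+G_i+1$, for all $i\leq m$. Their sum is a linear extension of $\overline P$.

Suppose that its restriction to $P$ contains $L$. Then there are points $\bot=p_0<\dots<p_{m+1}=\top$ with a copy of $G_i$ between $p_i$ and $p_{i+1}$. For the least $i$ with $p_{i+1}\in Q_0+\dots+Q_i$, both $p_i$ and $p_{i+1}$ lie in $Q_i$. This gives the contradiction $1+G_i+1\preceq Q_i$.
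\end{proof}

Our statement of Jullien's theorem also covers orders that are not scattered. These are handled by the grammar with a single symbol.

\begin{lemma}\label{lem:dense}
The system $\atr$ proves that every linear order that is not scattered is extendible.
\end{lemma}
\begin{proof}
Such an order is equimorphic to $\eta$. Let $P$ omit $\eta$, and consider one nonterminal symbol $c=l(c)=r(c)$. A realization that contains $(c,\bot,\top)$ would unfold to a dense chain in $P$. So Lemma~\ref{lem:rank} applies, and we drop $c$ from the notation.

This time, a piece $D$ has a label $\beta\in\alpha\cup\{\infty\}$ such that $\rho(x,y)<\beta$ holds for all $x<y$ in $D$. We start with $P$ and the label $\infty$. The key of $x\in D$ is $(v,u,d)$, where $u$ and $v$ are the numerically least elements of $D$ with $u\leq x\leq v$, and where $d=0$ if $\rho(u,x)<\rho(u,v)$ and $d=1$ otherwise. Order the keys lexicographically, with $v$ and $d$ increasing and $u$ decreasing. Then the key is weakly increasing on $D$.

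A fiber with $u=v$ has at most one point. A fiber with $u<v$ can be given the label $\rho(u,v)<\beta$. Indeed, for $x<y$ in this fiber, ii) and iii) yield $\rho(x,y)\leq\rho(u,y)<\rho(u,v)$ if $d=0$, and $\rho(x,y)\leq\rho(x,v)<\rho(u,v)$ if $d=1$. As before, iteration defines a linear extension $Q$.

Given an embedding of $\eta$ into $Q$, three applications of Lemma~\ref{lem:basic}~c) show that each open interval that is mapped into a piece has an open subinterval that is mapped into one of its fibers. By arithmetical recursion, this gives a descending sequence of labels. Hence, $Q$ omits $\eta$.
\end{proof}

\section{Jullien's criterion for finite sums}\label{sec:sums}

In order to apply Proposition~\ref{prop:separated}, we have to pass from the absence of obstructions to a separated sum. The classical tool for this is a decomposition of minimal length (cf.~\cite{Jullien,Montalban}). We work with a local condition on adjacent summands, which Lemma~\ref{lem:set} lets us decide.

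\begin{proposition}\label{prop:criterion}
The system $\atr$ proves the following: If $L$ is equimorphic to a finite sum of h-indecomposable orders and has no obstruction, then $L$ is extendible.
\end{proposition}

Call a sum $K_0+\dots+K_{n-1}$ of h-indecomposable orders \emph{reduced} if there is no $i$ such that $K_i+K_{i+1}$ embeds into $K_i$ or into $K_{i+1}$.

\begin{lemma}\label{lem:reduced}
The system $\atr$ proves the following:
\begin{enumerate}[label=\alph*)]
\item Each finite sum of h-indecomposable orders is equimorphic to a reduced one.
\item If $K_0+\dots+K_i$ is reduced and $Y$ is a linear order, then any embedding of this sum into $K_0+\dots+K_{i-1}+Y$ maps a tail of $K_i$ into $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, we have $F_\sigma+F_\tau\preceq F_\tau$ if and only if $\tau\in T$ has sign $+$ and $\sigma\sqsubseteq\tau[k]$ holds for some $k$. Hence, this relation and its dual exist as sets. By $\Sigma^1_1$-choice (cf.~\cite[Theorem~V.8.3]{Simpson}), there is a family of embeddings that witnesses all of their instances. For a), we delete summands that are absorbed by a neighbor, one at a time, and compose the corresponding embeddings. This is a primitive recursion in the given sets.

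For b), let $\pi(j)$ be the index of the summand that receives a tail of $K_j$, where $Y$ has index $i$. The function $\pi$ is weakly increasing. If $\pi(i)<i$, consider the least $j$ with $\pi(j)<j$. Then $j>0$ and $\pi(j-1)=\pi(j)=j-1$. This yields $K_{j-1}+K_j\preceq K_{j-1}$, so the sum is not reduced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Take a reduced sum $K=K_0+\dots+K_{n-1}$ with embeddings $e:L\to K$ and $d:K\to L$. Put $L_j:=e^{-1}(K_j)$, so that $L=L_0+\dots+L_{n-1}$. By Lemma~\ref{lem:reduced}~b) and its dual, $e\circ d$ maps a tail of $K_j$ into $K_j$. Therefore, $L_j$ and $K_j$ are equimorphic.

If $K_j$ is a single point, then so is $L_j$. If $K_j$ is right indecomposable, then so is $L_j$: For $x\in L_j$, a copy of $K_j$ in $L_j$ cannot lie in $(L_j)_{\leq x}$, since this embeds into $(K_j)_{\leq e(x)}$. So a tail of the copy lies above $x$, and we get $L_j\preceq K_j\preceq(L_j)_{>x}$. The left indecomposable case is dual.

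Next, each segment $B=L_i+L_{i+1}$ of $L=A+B+C$ is essential. Indeed, $L\preceq A+B'+C$ gives an embedding
\[
K\to K_0+\dots+K_{i-1}+B'+K_{i+2}+\dots+K_{n-1}.
\]
By Lemma~\ref{lem:reduced}~b), it maps a tail of $K_i$ into $B'$ or above. Dually, it maps a tail of $K_{i+1}$ into $B'$ or below. Thus, both tails are mapped into $B'$, and we obtain $B\preceq K_i+K_{i+1}\preceq B'$.

As $L$ has no obstruction, no two adjacent summands of $K$ are single points. For the same reason, if $K_i$ and $K_{i+1}$ are both infinite, then $K_i$ is left indecomposable or $K_{i+1}$ is right indecomposable. This gives $K_i+1\preceq K_i$ or $1+K_{i+1}\preceq K_{i+1}$. Insert a new point between any two adjacent infinite summands. Each summand has to absorb at most one of these points, so the result is equimorphic to $K$. It is a separated sum, and Proposition~\ref{prop:separated} applies.
\end{proof}

We can now assemble the results of all sections.

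\begin{proof}[Proof of Theorem~\ref{thm:atr}]
The basic orders are extendible by Lemma~\ref{lem:six}. The implication from a) to b) is given by Lemma~\ref{lem:obstruction}~a) and Proposition~\ref{prop:criterion}. The order $\omega^2$ is h-indecomposable and has no obstruction by Lemma~\ref{lem:obstruction}~b), so b) implies c).

Let $L$ witness c). By Lemma~\ref{lem:six}, it does not embed into $\omega+\omega^*$. Hence, every thin partial order omits $L$ and has a linear extension that omits $L$. This extension is scattered because of $L\preceq\eta$, which proves d). Finally, d) implies a) by Proposition~\ref{prop:thin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume a). By Theorem~\ref{thm:shore}, we may argue in $\atr$. Extendible orders have no obstruction by Lemma~\ref{lem:obstruction}~a). Conversely, an order without obstruction is extendible by Theorem~\ref{thm:montalban} and Proposition~\ref{prop:criterion} if it is scattered, and by Lemma~\ref{lem:dense} if it is not. This proves b).

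Lemma~\ref{lem:obstruction}~b) shows that b) implies c). As $L\cdot\omega$ is right indecomposable or empty, c) implies d). Note that $L\cdot\omega$ is scattered if $L$ is, so that d) already follows from Jullien's theorem for scattered orders.

Finally, assume d). Proposition~\ref{prop:aca} gives arithmetical comprehension. Since $\omega\cdot\omega$ is extendible, Theorem~\ref{thm:atr} then gives arithmetical transfinite recursion. By Proposition~\ref{prop:fra}, Fra\"iss\'e's conjecture holds.
\end{proof}

\end{document}
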